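# Small-Error Quantum Search by a Single Adiabatic Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local adiabatic evolution finds a marked item among $N$ in a time of order $\sqrt N$ [1]. We determine how this time depends on the error $\delta$ when the number of marked items is unknown. We find that one monotone passage between the usual two Hamiltonians, with no ancilla, intermediate measurement or repetition, succeeds for every nonzero number of marked items in a time of order $\sqrt{N\ln(1/\delta)}$. This holds down to $\delta=\exp(-N/\ln^2N)$, and no schedule is faster by more than a constant factor. Earlier adiabatic guarantees, as well as fixed-point search in the gate model, need a time at least of order $\sqrt N\ln(1/\delta)$. The gain comes from a small correction of the schedule, which cancels the diabatic transitions for all small numbers of marked items at once.

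## Introduction

Grover's algorithm [2] finds a marked item in an unstructured database of size $N$ with $O(\sqrt N)$ queries. In many applications the number $M$ of marked items is only known to be at least some $M_0\ge1$, and the failure probability $\delta^2$ must be very small. Write $L=\ln(1/\delta)$. For $M_0=1$, repeating the search costs $O(L\sqrt N)$ queries. Buhrman, Cleve, de Wolf and Zalka [3] showed that the optimal cost is in fact of order $\sqrt{NL}$, and more generally $L\sqrt{N/(M_0+L)}$. Their algorithm runs a separate exact search for each candidate value $M\lesssim L$, followed by about $L$ short searches for the larger values, and checks every outcome.

Search can also be performed by adiabatic evolution [4]. Roland and Cerf [1] obtained the quadratic speed-up in this model by adapting the evolution rate to the instantaneous gap, with a running time $\pi\sqrt N/2\delta$. Rezakhani, Pimachev and Lidar [5] found that the error first decreases exponentially with the running time and then polynomially. Dalzell, Yoder and Chuang [6] solved exactly a schedule whose error can be made zero when $M$ is known. For unknown $M$ they proved a single-run time $O(\delta^{-1}\sqrt{N/M_0})$. An, Costa and Berry [7] improved the dependence on $\delta$ for a discretized evolution, assuming a high-order discrete adiabatic theorem. The best single-run bound we know of is due to Schmidhuber and Lloyd [8]. It is $O(L\ln^qL\,\sqrt{N/M})$ for any $q>1$, stated for known $M$, with a remark that the method also applies to fixed-point search. None of these guarantees for unknown $M$ improves on the $O(L\sqrt{N/M_0})$ of gate-model fixed-point search [9].

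Here we show that a single adiabatic evolution attains the optimal cost of [3]. Let $L\ge4$ and $M_0+L\le N/8$. We construct a continuous increasing schedule, depending only on $N$, $M_0$ and $\delta$, whose error amplitude is at most $\delta$ for every $M\ge M_0$ and whose duration is

$$
T=O\!\left(L\sqrt{\frac{N}{M_0+L}}+L\ln L\right).\tag{1}
$$

The evolution is adiabatic throughout: the amplitude outside the instantaneous ground state never exceeds $L^{-1/3}$. Conversely, every schedule with this error guarantee, monotone or not, obeys

$$
T\ge\frac{L}{33}\sqrt{\frac{N}{M_0+L}}.\tag{2}
$$

The two bounds match whenever $M_0+L\le N/\ln^2L$.

The idea of treating small $M$ exactly and large $M$ approximately comes from [3]. Cancellation of diabatic transitions by interference was used for one known Hamiltonian in [6,10]. Our tools are superadiabatic iteration [11], a variation formula of the kind found in inverse scattering and Darboux transformations [12,13], and de Branges' reproducing kernel [14]. The new step is to show that monotonicity of the schedule makes this kernel available. It lets us prescribe the change of the error as a function of $M$ while keeping the schedule monotone.

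## Adiabatic evolution and its error amplitude

Let $|\psi_0\rangle$ be the uniform superposition of all items and $\Pi$ the projector on the marked ones. The register starts in $|\psi_0\rangle$ and evolves under $(1-s)H_0+sH_m$, where $H_0=I-|\psi_0\rangle\langle\psi_0|$ and $H_m=I-\Pi$. The error is the norm of the unmarked part of the final state.

It is convenient to allow an arbitrary clock $t$, and to write

$$
H=aH_0+bH_m,\qquad p=a+b,\qquad q=b-a,\qquad u=q/p,\tag{3}
$$

with positive, continuously differentiable $a(t)$ and $b(t)$. This is the above evolution with $s=(1+u)/2$ and physical duration $T=\int p\,dt$. We call it a *sweep* if $b/a$ increases. A sweep begins and ends slightly inside $0<s<1$, still with initial state $|\psi_0\rangle$. We will complete its two ends later.

Put $\lambda=M/N$, $x=\sqrt\lambda$ and $c=\sqrt{1-\lambda}$. The case $M=N$ is trivial. Otherwise, let $|m\rangle$ and $|m^\perp\rangle$ be the uniform superpositions of marked and unmarked items. Up to a phase independent of $\lambda$, the state is $xB|m\rangle+cC|m^\perp\rangle$. With $D=B-C$, the Schrödinger equation reads

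$$
\dot C=ia(C+\lambda D),\qquad \dot D=ib(C+D),\tag{4}
$$

starting from $C=1$, $D=0$. These equations make sense for every complex $\lambda$. Their diagonal terms only contribute phases, so the final values are entire functions of $\lambda$ with

$$
|C|\le\cosh\big(T\sqrt{|\lambda|}\big),\qquad |D|\le T\cosh\big(T\sqrt{|\lambda|}\big).\tag{5}
$$

We need three exact properties of this evolution.

First, *for a sweep, the final amplitude $B(\lambda)$ has no zero in the half-plane $\mathrm{Im}\,\lambda\le0$.* To see this, let $A=C+\lambda D$, so that $\dot A=i(aA+\lambda bB)$ and $\dot B=i(aA+bB)$. Differentiation gives

$$
\frac{d}{dt}\Big[\Big(\frac ba-1\Big)|B|^2+2\,\mathrm{Re}(AB^*)\Big]=\Big[\frac{d}{dt}\frac ba-2b\,\mathrm{Im}\,\lambda\Big]|B|^2\ge0.\tag{6}
$$

The bracket on the left starts at $b/a+1>0$, and it would vanish if $B$ did.

Second, *the error of a symmetric sweep is the modulus of a real function.* Let $t\in[-t_*,t_*]$, with $p$ even and $q$ odd, and take $0<\lambda<1$. Choose a real basis in which $|m\rangle$ has Bloch vector $\mathbf m=(x,0,c)$ and $|\psi_0\rangle=\sigma_x|m\rangle$. The traceless part of $H$ is $\frac12\mathbf h\cdot\boldsymbol\sigma$, with $\mathbf h=-(px,0,qc)$. Let $U$ be its propagator from $0$ to $t$, and write $U\sigma_zU^{-1}=\mathbf n\cdot\boldsymbol\sigma$. Then $\dot{\mathbf n}=\mathbf h\times\mathbf n$. Setting $\mathbf n=(xcP,-xQ,Z)$, we get

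$$
\dot P=-qQ,\qquad \dot Q=q(1-\lambda)P-pZ,\qquad \dot Z=p\lambda Q,\tag{7}
$$

with $(P,Q,Z)=(0,0,1)$ at $t=0$. These equations define $P,Q,Z$ for all $\lambda$, and they conserve

$$
\lambda(1-\lambda)P^2+\lambda Q^2+Z^2=1.\tag{8}
$$

Now take $U$ at $t=t_*$. By symmetry, the propagator of the first half of the sweep is $\sigma_xU^{\mathsf T}\sigma_x$. Since $U^{\mathsf T}=\sigma_yU^{-1}\sigma_y$, the final state is $i(\mathbf n\cdot\boldsymbol\sigma)\sigma_y|m\rangle$. Taking its two components, and dropping a constant phase from $B$, we find that the error is $|f|$ and that

$$
f=\mathbf n\cdot\mathbf m=c\varphi,\qquad \varphi=\lambda P+Z,\qquad B=R-iQ,\qquad R=Z-(1-\lambda)P,\tag{9}
$$

all evaluated at $t_*$. The formula for $B$ extends to all $\lambda$ by analyticity. For real $\lambda$, Eq. (8) becomes

$$
W(\lambda):=\lambda|B|^2=1-(1-\lambda)\varphi^2.\tag{10}
$$

Third, *the response of $\varphi$ to certain deformations is explicit.* Replace $(a,b)$ by $(ae^{-\gamma},be^{\gamma})$, with $\gamma(t)$ odd. To first order, $p$ changes by $\gamma q$ and $q$ by $\gamma p$. Consider the derivative $\partial$ in the direction $\gamma(t)=Q(t,\lambda)$, for any real $\lambda$. We evaluate its effect at another marked fraction $\nu\in(0,1)$, whose quantities carry a tilde. By Eq. (7), the vector

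$$
\boldsymbol\Omega=\frac{1}{\nu-\lambda}\big(\tilde x(1-\lambda)P,\;-\tilde x\tilde cQ,\;\tilde cZ\big)
$$

satisfies $\dot{\boldsymbol\Omega}=\tilde{\mathbf h}\times\boldsymbol\Omega+\partial\tilde{\mathbf h}$, where $\partial\tilde{\mathbf h}=-Q\,(q\tilde x,0,p\tilde c)$. It is parallel to $\tilde{\mathbf n}$ at $t=0$, so $\partial\tilde{\mathbf n}=\boldsymbol\Omega\times\tilde{\mathbf n}$. Using $\tilde{\mathbf n}\times\tilde{\mathbf m}=(-\tilde x\tilde c\tilde Q,\ \tilde x\tilde R,\ \nu\tilde Q)$, we obtain

$$
\partial\varphi(\nu)=\nu\,\frac{Q\tilde R-R\tilde Q}{\lambda-\nu}=\nu\,\frac{\mathrm{Im}\,[B(\lambda)^*B(\nu)]}{\lambda-\nu}.\tag{11}
$$

Apart from the factor $\nu$ and a constant, this is the de Branges kernel of $B$.

## Smooth vs corrected adiabatic evolution for searching with small error

We first describe an explicit smooth sweep, which is sufficient when many items are marked. Let $\Lambda$ and $K_0$ be large absolute constants, chosen in this order, and set

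$$
K=\max(K_0,\lceil L\rceil+3),\qquad \omega=\sqrt{\max(K,M_0)/N},\qquad \tau=\Lambda K/\omega .
$$

If $N<4K_0$, then $L$ is bounded, and a linear schedule of constant duration suffices by the ordinary adiabatic theorem. We may therefore assume $N\ge4K_0$, which gives $\omega\le1/2$. If $M_0<K$, we replace $M_0$ by $1$, which leaves $\omega$ unchanged.

The smooth sweep has $a=1-s_0$ and $b=s_0$, and is given in terms of a parameter $\theta$ by

$$
u_0=2s_0-1=\tanh\rho_0,\qquad \rho_0=\omega\,\frac{\theta^3+\theta/K}{1-\theta^2},\qquad \frac{dt}{d\theta}=\tau\sqrt{1+\rho_0^2}.\tag{12}
$$

It runs over $|\theta|\le\theta_*$, where $\theta_*\in(\frac12,1)$ solves $\rho_0(\theta_*)=\Lambda K$. We have $\rho_0\le2\omega\theta/(1-\theta^2)$ for $\theta\ge0$, and $1/(1-\theta_*^2)\le8\Lambda K/\omega$. Hence

$$
\tau/2\le t_*\le\tau+\Lambda K\ln(8\Lambda K/\omega)\le2\tau+\Lambda K\ln(8\Lambda K),\tag{13}
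$$

which is of the order stated in Eq. (1).

Write $y=N\lambda$, so that the physical values of $y$ are the integers $M$, and define

$$
\Psi(y)=\min\big(K^{1/3}|y|^{2/3},\,K^{1/2}|y|^{1/2}\big).
$$

Appendix A shows that there is an absolute constant $\alpha>0$ such that, for large $\Lambda$ and all real $y\in[M_0,N]$, the error $f_0=c\varphi_0$ of this sweep obeys

$$
|f_0|\le\exp\big[-\alpha\Lambda\min(K,\Psi(y))\big].\tag{14}
$$

It also shows that the amplitude outside the instantaneous ground state stays below $\frac12K^{-1/3}$. We fix such a $\Lambda$, with $\alpha\Lambda\ge21$ and $\Lambda\ge182$. For $M\ge K$ the error is less than $e^{-K}$, so no correction is needed when $M_0\ge K$. For $M=1$, however, the exponent in Eq. (14) is only of order $K^{1/3}$.

We now remove the errors at $M=1,\dots,K$. From here on, $M_0=1$, $\omega=\sqrt{K/N}$ and $\tau=\Lambda\sqrt{KN}$. We will subtract from $\varphi_0$ the entire function

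$$
\Phi(y)=\sum_{M=1}^K\varphi_0(M/N)\,\frac{S(y)}{S(M)}\prod_{\substack{j=0\\ j\ne M}}^{K}\frac{y-j}{M-j},\qquad S(y)=\left[\frac{\sin\big(2\sqrt{y/K}\big)}{2\sqrt{y/K}}\right]^{4K}.\tag{15}
$$

It vanishes at $y=0$ and agrees with $\varphi_0$ at $y=1,\dots,K$.

Let us bound $\Phi$ on the real axis. The denominator of the product has modulus $M!(K-M)!$. The modulus of the product, divided by $\binom KM$, is therefore at most $y$ for $0\le y\le K$ and at most $(ey/K)^K$ for $y\ge K$. For $y<0$ it is at most $|y|\prod_{j=1}^K(1+|y|/j)\le|y|e^{5\Psi(y)}$, because $\ln(1+v)\le\min(v^{1/2},\frac32v^{2/3})$. In the same three ranges, $|S|$ is at most $1$, $(K/4y)^{2K}$ and $e^{8\Psi(y)}$. The last bound uses $\ln(\sinh v/v)\le\min(v,v^2/6)$.

At the nodes, $S(M)\ge e^{-4M}\ge e^{-4\Psi(M)}$ and $\binom KM\le(eK/M)^M\le e^{3\Psi(M)}$, while Eq. (14) gives $|\varphi_0(M/N)|\le2e^{-21\Psi(M)}$. With $\eta=2Ke^{-14K^{1/3}}$, it follows that

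$$
|\Phi(y)|\le\eta\times\begin{cases}|y|\,e^{13\Psi(y)}, & y\le0,\\ y, & 0\le y\le K,\\ e^{-K}(K/y)^K, & y\ge K.\end{cases}\tag{16}
$$

Subtracting $\Phi$ thus does no harm at $M>K$.

To perform the subtraction, we use the weights $a=(1-s_0)e^{-\gamma}$ and $b=s_0e^{\gamma}$, for which $u=\tanh(\rho_0+\gamma)$. We restrict $\gamma$ to the convex set $\mathcal K$ of odd, continuously differentiable functions satisfying

$$
|\gamma|\le\frac1{Kt_*},\qquad |\dot\gamma|\le\tfrac12\dot\rho_0.\tag{17}
$$

The second condition ensures that we still have a sweep. The first ensures that, for $0\le\lambda\le1$, the state stays within distance $4/K$ of that of the smooth sweep. For $\lambda\ge1/N$, the ground state moves by at most $|\gamma|/x\le1/K$. All these sweeps are therefore adiabatic.

For $\gamma\in\mathcal K$, define an odd function $V[\gamma]$ by

$$
V[\gamma](t)=\frac1\pi\int_{-\infty}^{\infty}\frac{\Phi(N\lambda)}{W(\lambda)}\,Q(t,\lambda)\,d\lambda\qquad(t\ge0),\tag{18}
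$$

where $Q$ and $W$ belong to the sweep $\gamma$. The integral includes the unphysical values $\lambda<0$ and $\lambda>1$. Appendix B proves, for $K_0$ large enough, that it converges absolutely, that $V[\gamma]\in\mathcal K$, and that $\Phi(N\lambda)/B(\lambda)$ is bounded in the half-plane $\mathrm{Im}\,\lambda\le0$.

By Eqs. (10) and (11), the derivative of $\varphi(\nu)$ in the direction $V[\gamma]$ is

$$
\frac\nu\pi\,\mathrm{Im}\left[B(\nu)\ \mathrm{P.V.}\!\int_{-\infty}^\infty\frac{\Phi(N\lambda)}{\lambda B(\lambda)}\,\frac{d\lambda}{\lambda-\nu}\right]=-\Phi(N\nu).\tag{19}
$$

Indeed, $\Phi(N\lambda)/(\lambda B(\lambda))$ is analytic in the closed lower half-plane, by Eq. (6) and $\Phi(0)=0$, and it is $O(1/|\lambda|)$ there. The principal value is thus $-i\pi$ times its value at $\nu$.

The right side of Eq. (19) does not depend on $\gamma$, so the deformation can be accumulated in small steps. Let $n=\lceil e^K\rceil$ and

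$$
\gamma_0=0,\qquad \gamma_{j+1}=\gamma_j+V[\gamma_j]/n\qquad(0\le j<n).\tag{20}
$$

Each $\gamma_j$ is a convex combination of $0$ and the preceding $V[\gamma_i]$, so it lies in $\mathcal K$. For $0<\nu<1$ the Bloch equation generates rotations, and the first two derivatives of $\mathbf h$ with respect to $\gamma$ are bounded. By Duhamel's formula, the change of $f(\nu)$ in one step differs from its linearization by $O\big((t_*\max|V|/n)^2\big)=O(K^{-2}n^{-2})$. Summing over the steps, the sweep $\gamma_n$ satisfies

$$
\Big|f(\nu)-\sqrt{1-\nu}\,\big[\varphi_0(\nu)-\Phi(N\nu)\big]\Big|\le e^{-K}.\tag{21}
$$

Its error is at most $e^{-K}$ for $M\le K$, where the bracket vanishes. By Eqs. (14) and (16), it is at most $3e^{-K}$ for $M>K$.

Finally, we join the sweep (smooth if $M_0\ge K$, corrected otherwise) to $s=0$ and $s=1$ by two linear ramps of duration $e^{-K}$. They move the state by at most $2e^{-K}$, and the ground state by an even smaller amount. We obtain a continuous increasing schedule with error at most $5e^{-K}<\delta$ for every $M\ge M_0$. The amplitude outside the ground state is always at most $\frac12K^{-1/3}+O(1/K)\le L^{-1/3}$. Since $p\le1.1$, Eq. (13) gives the running time (1). In particular, for $M_0=1$ and $L\le N/\ln^2N$,

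$$
T=O\big(\sqrt{N\ln(1/\delta)}\big).\tag{22}
$$

Appendix C shows that this cannot be improved.

## Conclusion

We have found the optimal dependence of adiabatic search on the size of the database, the promised number of solutions and the error, whenever $M_0+L\le N/\ln^2L$. The Hamiltonian path is that of [1], and only the rate along it has changed. One monotone passage then has the same order of cost as the best quantum query algorithm, even one with intermediate measurements [3].

The gain over fixed-point search relies on $M$ being an integer. If the guarantee is required for every real $\lambda\ge\lambda_0$, with $\lambda_0<1/8$, letting $N\to\infty$ in Eq. (2) gives $T\ge L/(33\sqrt{\lambda_0})$. The explicit sweep (12) meets that bound up to a constant factor and the term $L\ln L$.

Our constants are large and have not been optimized. The recursion (20) is a classical precomputation that does not involve the oracle, and we make no claim about its efficiency. We also leave open whether the term $L\ln L$ can be removed from Eq. (1).

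## Appendix A: Proof of the adiabatic estimate

We prove Eq. (14) by superadiabatic iteration [11], with estimates uniform in $N$. In this Appendix, $\lesssim$ hides absolute constants independent of $\Lambda$, and primes denote derivatives with respect to $\theta$. Let

$$
\xi=\min(1,x/\omega)^{1/3},\qquad \Gamma=\Lambda K\xi^4=\Lambda\min(K,\Psi(y)).
$$

For $y\ge M_0$ we have $\xi^2\ge1/K$ and $\Lambda K^{1/3}\le\Gamma\le\Lambda K$.

The gap is $g=\sqrt{\lambda+(1-\lambda)u_0^2}\ge\max(x,|u_0|)$. The ratio $z$ of the excited to the ground amplitude obeys

$$
z'+iGz+\mu(1+z^2)=0,\qquad G=\tau g\sqrt{1+\rho_0^2},\qquad \mu=\frac{xc\,u_0'}{2g^2}.\tag{23}
$$

Fix a real $\theta$, write $\rho=\rho_0(\theta)$, and set

$$
r=\kappa(|\theta|+\xi)(1-|\theta|),\qquad d=\omega\,\frac{(|\theta|+\xi)^2}{(1-|\theta|)^2},
$$

where $\kappa$ is a small absolute constant. From $\rho_0'=\omega[3\theta^2-\theta^4+(1+\theta^2)/K]/(1-\theta^2)^2$, we get $|\rho_0'|\lesssim d$ on the complex disk of radius $r$ around $\theta$. Treating $|\theta|\le\frac12$ and $|\theta|\ge\frac12$ separately, and using $\omega\xi^3\le x$, we also get

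$$
rd\lesssim\kappa(|\rho|+x),\qquad d\lesssim\rho_0'(\theta)+\omega\xi^2,\qquad r\max(x,|\rho|)\gtrsim\kappa\,\omega\xi^4.\tag{24}
$$

On the disk, $\rho_0$ thus varies by $O(\kappa)(|\rho|+x)$, and for small $\kappa$ we have $|\cosh\rho_0|^{-2}\lesssim e^{-|\rho|}$. Since $(|\rho|+x)e^{-|\rho|/2}\lesssim g$, the function $u_0$ varies by $O(\kappa)g$. We can therefore fix $\kappa$ so that $g$ and $G$ are analytic on the disk, with moduli within a factor 2 of their values at the center. On the disk,

$$
|\mu|\lesssim k:=\frac{xd\,e^{-|\rho|}}{g(\theta)^2}\lesssim\frac{xd}{\lambda+\rho^2}.
$$

At the center, $G\ge\tau\max(x,|\rho|)$. Equation (24) now gives

$$
Gr\gtrsim\Gamma,\qquad kr\lesssim1,\qquad \int k\,d\theta\lesssim\int\frac{x\,d\rho}{\lambda+\rho^2}+\int_{-1}^1\frac{x\omega\xi^2\,d\theta}{\lambda+\omega^2\theta^6}\lesssim1.\tag{25}
$$

Define $z_0=0$ and $z_{j+1}=(i/G)[z_j'+\mu(1+z_j^2)]$. For $0\le j\le n$, let $\varepsilon_j$ be the maximum of $|z_{j+1}-z_j|$ on the concentric disk of radius $r(1-j/n)$. Then $\varepsilon_0\lesssim k/G$. As long as the iterates have modulus at most 1, Cauchy's estimate gives

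$$
\varepsilon_j\lesssim\frac{n/r+k}{G}\,\varepsilon_{j-1}\lesssim\frac{n+1}{\Gamma}\,\varepsilon_{j-1}.
$$

Take $n$ to be the integer part of a small multiple of $\Gamma$. For large $\Lambda$, induction yields $\varepsilon_j\le\varepsilon_{j-1}/2$ and $|z_j|\le2\varepsilon_0\lesssim kr/\Gamma$, which is indeed less than 1. Substituting $z_n$ in Eq. (23) leaves the residual $iG(z_n-z_{n+1})$, of modulus $\lesssim2^{-n}k$.

The unit vector proportional to $(1,z_n)$, with a suitable phase, then solves the Schrödinger equation up to a term no larger than this residual. By unitarity and Eq. (25), it stays within $O(2^{-n})$ of an exact solution. At $\pm\theta_*$ we have $|z_n|\lesssim kr\lesssim\Lambda Ke^{-\Lambda K}$, and the ground states there are within $O(e^{-2\Lambda K})$ of $|m\rangle$ and $|\psi_0\rangle$. Hence

$$
|f_0|\lesssim2^{-n}+\Lambda Ke^{-\Lambda K},
$$

which implies Eq. (14) for large $\Lambda$. At intermediate times the excited amplitude is $O(1/\Gamma)$, which is at most $\frac12K^{-1/3}$ for large $\Lambda$.

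## Appendix B: Proof of monotonicity

We prove the claims made after Eq. (18). Constants may now depend on the fixed number $\Lambda$, but not on $K$, $N$ or $\gamma\in\mathcal K$. We take $t\ge0$, and write $\rho=\rho_0+\gamma$ and $x=\sqrt{|\lambda|}$.

Equation (17) gives $0.9\le p\le1.1$, $\rho\le\frac32\rho_0$ and $0\le q\le2u_0$. From Eq. (13) and $d\rho_0/d\theta\ge\max(\omega/K,\rho_0)$, we have

$$
t_*\lesssim K\sqrt N,\qquad 2\dot\rho\ge\dot\rho_0\gtrsim\frac1K\Big(\frac1N+\frac{u_0}{\sqrt N}\Big).\tag{26}
$$

Define

$$
w(\lambda)=\max_t\Big[|Z|+\frac{|Q|+|(1-\lambda)P|}{\sqrt N}\Big],\qquad J=\int_{-\infty}^\infty\frac{|\Phi|\,w}{|W|}\,dy .
$$

If $J$ is finite, then $V$ is continuously differentiable, and Eqs. (7) and (18) give $V(0)=0$, $|V|\le J/\sqrt N$ and $|\dot V|\le J(1/N+u_0/\sqrt N)$. By Eq. (26), $V\in\mathcal K$ follows for large $K_0$ once we show that

$$
J\lesssim K^4e^{-K^{1/3}}.\tag{27}
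$$

We regard $P,Q,Z$ as functions of the increasing variable $u$, and extend them as constants from $u(t_*)$ to $u=1$. By Eq. (7), the function $E=\lambda P+uZ$ satisfies

$$
\frac{dE}{du}=Z,\qquad E(0)=0,\qquad E(1)=\varphi.\tag{28}
$$

*The range $y\ge1$.* For $\lambda\le1$, Eq. (8) gives $w\le3$. Also $|f|\le|f_0|+4/K\le\frac12$, so $W\ge\frac34$.

For $\lambda>1$ we have $W\ge1$. With $k=\sqrt{1-1/\lambda}$, Eq. (8) gives $|Z|\le1+k|\lambda P|$, and hence $|Z|\le(1+k|E|)/(1-ku)$. Integrating Eq. (28) yields $1+k|E|\le1/(1-ku)$, so $|Z|\le(1-k)^{-2}\le4\lambda^2$. Equations (28) and (8) then bound $\lambda P$ and $Q$, giving $w\lesssim\lambda^2\le y^2$.

By Eq. (16), the whole range $y\ge1$ contributes $O(\eta K^2)$ to $J$.

*An upper bound for $y<0$.* Here Eq. (8) and continuity give $Z\ge1$. Let $Z_*=\max Z$, and now let $k=x/\sqrt{1+x^2}$. Equation (8) also gives

$$
|\lambda P|\le k\sqrt{Z^2-1},\qquad w\lesssim Z_*\,(1+|y|^{-1/2}).\tag{29}
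$$

Thus $(u-k)Z\le E\le(u+k)Z$. By Eq. (28), $E/(u+k)$ is nondecreasing, so $E\le(u+k)\varphi$. For $u\ge u_1:=2k/(1+k^2)$, this yields $Z\le(3+4x^2)\varphi$.

On $u\le u_1$, the variable $\rho$ covers an interval of length at least $2k$, and $du/d\rho\ge(1+2x^2)^{-2}$. Moreover $|\dot Z|\le pxZ$, so $|d\ln Z/d\rho|\lesssim xKN$ by Eq. (26). Each point therefore lies in a subinterval of $\rho$-length $\Delta=\min(k,1/(xKN))$ on which $Z$ varies by a bounded factor. Integrating Eq. (28) over it gives

$$
Z\Delta\,(1+2x^2)^{-2}\lesssim E(u_1)\le3k\varphi .
$$

Since $k/\Delta\le1+K|y|$ and $x^2\le|y|$, the two cases together give

$$
Z_*\lesssim K(1+|y|)^3\varphi.\tag{30}
$$

*The range $y\le-1$.* In the physical time $\sigma=\int_0^tp\,dt$, Eqs. (7) and (29) imply

$$
\frac{d^2Z}{d\sigma^2}\ge x^2(1-u/k)Z .
$$

Let $\xi=\min(1,|y|/K)^{1/6}$, so that $\xi^2\ge1/K$. For $\theta\le\xi/8$, Eq. (12) gives $u\le\omega\xi^3/5=\min(\omega,x)/5\le k/2$. On this stretch $Z\ge\cosh(x\sigma/\sqrt2)$, and the stretch lasts at least $0.9\,\tau\xi/8$. Since $x\tau\xi=\Lambda\Psi(y)$,

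$$
Z_*\ge\tfrac12e^{\Lambda\Psi/13}\ge\tfrac12e^{14\Psi}.\tag{31}
$$

In this range $\Psi\ge K^{1/3}|y|^{1/2}$. Equations (30) and (31) then give $\varphi\ge2$ for large $K_0$, and so $|W|\ge\varphi^2/2$. Therefore

$$
\frac{|\Phi|\,w}{|W|}\lesssim\eta|y|e^{13\Psi}\frac{Z_*}{\varphi^2}\lesssim\eta K^2(1+|y|)^7e^{-\Psi},
$$

and this range also contributes $O(\eta K^2)$.

*The range $0<|y|\le1$.* Here we must bound $W$ from below near its zero at $y=0$. For $t\le\sqrt N/4$, Eq. (12) gives $u,q\le1/\sqrt N$. As long as $|Q|\le2t$, Eq. (7) gives $|Z-1|\le0.07$ and $|q(1-\lambda)P|\le\frac18$, hence $\frac12<-\dot Q<2$. By continuity these bounds hold on the whole interval, and so $|1-Z|\ge|\lambda|t^2/5$ there. Since $\dot u\gtrsim1/(KN)$ on this interval, there is a constant $0<\beta\le1$ with

$$
\int_0^{1/\sqrt N}\big|1-|Z|\big|\,du\ge\frac{\beta|y|}{K\sqrt N}.
$$

Let $\chi(u)=\big|1-|E|/u\big|$. By Eq. (28), $E/u$ is the mean of $Z$ over $[0,u]$. We have $|Z|\le1$ everywhere if $y>0$, and $Z\ge1$ everywhere if $y<0$. In both cases

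$$
\chi(u)\ge\frac{\beta|y|}{K\sqrt N\,u}\qquad(u\ge1/\sqrt N).\tag{32}
$$

Next, $d(E/u)/du=(Z-E/u)/u=-\lambda P/u^2$. Where $\chi<1$, it can decrease only if $\big|1-|Z|\big|<\chi$, and Eq. (8) then gives $|\lambda P|\le2x\sqrt\chi$. Hence

$$
\frac{d}{du}\min(1,\sqrt\chi)\ge-\frac{x}{u^2}.
$$

At $u_2=\min\big(1,4K/(\beta\sqrt N)\big)$, Eq. (32) gives $\sqrt\chi\ge\beta\sqrt{|y|}/(2K)$. If $u_2<1$, the subsequent decrease is at most $x/u_2=\beta\sqrt{|y|}/(4K)$. We conclude that

$$
\big|1-|\varphi|\big|=\chi(1)\gtrsim|y|/K^2.\tag{33}
$$

For $y>0$ we have $W\ge1-|\varphi|$ and $w\lesssim|y|^{-1/2}$. For $y<0$ we have $|W|\ge\varphi(\varphi-1)$, and $w\lesssim K\varphi|y|^{-1/2}$ by Eqs. (29) and (30). In both cases $|\Phi|\le\eta|y|e^{13K^{1/3}}$. This range thus contributes $O(\eta K^3e^{13K^{1/3}})$, which completes the proof of Eq. (27).

*Boundedness of $\Phi/B$.* In this last step, constants may depend on all parameters. On the real axis $B$ does not vanish and $|B|^2=W/\lambda$. The above bounds for $|y|\ge1$ therefore show that $|B|\gtrsim(1+|\lambda|)^{-1/2}$ and, with Eq. (16), that $\Phi/B$ is bounded on this axis.

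By Eq. (5), $B$ has order at most $\frac12$, so Hadamard's theorem gives $B(\lambda)=B(0)\prod_j(1-\lambda/\lambda_j)$. All zeros $\lambda_j$ lie in the upper half-plane by Eq. (6). Hence $|B(\lambda)|\ge|B(\mathrm{Re}\,\lambda)|$ for $\mathrm{Im}\,\lambda\le0$. In that half-plane $\Phi/B$ is thus analytic and grows at most like $\exp O(\sqrt{|\lambda|})$. The Phragmén–Lindelöf principle shows that it is bounded.

## Appendix C: Proof of optimality

We prove Eq. (2) for any measurable $s:[0,T]\to[0,1]$ whose error is at most $\delta$ for all $M\ge M_0$. The argument is an analogue of the polynomial method of [3], with the entire function $C(\lambda)$ in place of a polynomial.

Let $n=\lfloor L/4\rfloor$, $d=\lceil M_0/n\rceil$ and $r=8nd/N$, so that $r\le8(M_0+L)/N\le1$. Consider the $n$ admissible fractions

$$
\lambda_j=\frac{M_0+jd}{N}\le\frac r4\qquad(0\le j<n).
$$

At each of them $|C(\lambda_j)|\le2\delta/\sqrt3$, whereas $|C(0)|=1$ by Eq. (4).

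Interpolate $C$ at these nodes by a polynomial of degree less than $n$, and evaluate at $0$. The moduli of the Lagrange weights add up to at most

$$
\sum_{j=0}^{n-1}\frac{(2n)^{n-1}}{j!\,(n-1-j)!}=\frac{(4n)^{n-1}}{(n-1)!}\le(4e)^n .
$$

By Hermite's formula, the remainder is

$$
\frac1{2\pi i}\oint_{|z|=r}\frac{C(z)}{z}\prod_j\frac{-\lambda_j}{z-\lambda_j}\,dz .
$$

Equation (5) holds for any such $s$, so the remainder has modulus at most $3^{-n}e^{T\sqrt r}$. Since $\delta\le e^{-4n}$,

$$
1\le\frac{2\delta}{\sqrt3}(4e)^n+3^{-n}e^{T\sqrt r}\le\frac13+3^{-n}e^{T\sqrt r}.
$$

Thus $e^{T\sqrt r}\ge2^n$. With $n\ge L/8$, we obtain

$$
T\ge\frac{\ln2}{8\sqrt8}\,L\sqrt{\frac N{M_0+L}}\ge\frac L{33}\sqrt{\frac N{M_0+L}}.
$$

This is Eq. (2), and the running time (22) is optimal up to a constant factor.
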